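\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}

\title{Cluster-tilting modules for blocks of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\modf}{mod}
\DeclareMathOperator{\SL}{SL}
\newcommand{\stHom}{\underline{\Hom}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gL}{\Lambda}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
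\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the blocks of finite groups that have a $d$-cluster-tilting
module for some $d \geq 2$. Those of infinite representation type are
precisely the blocks with quaternion defect group of order $8$ and three
simple modules. We also show that for $d \geq 3$, every $d$-cluster-tilting
subcategory of the module category of a block has finitely many
indecomposable objects, as many as there are irreducible characters in the
block.

Both results are obtained by following cluster-tilting modules along
deformations of the algebra. The same method applies to symmetric Jacobian
algebras, and in particular to the algebras of triangulation quivers.
\end{abstract}

\maketitle

\section{Introduction}

This note answers a basic question of higher Auslander--Reiten theory for
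group algebras: which blocks have cluster-tilting modules? Throughout, $K$ is
an algebraically closed field and modules are finitely generated right
modules.

Let $\gL$ be a finite-dimensional $K$-algebra. Following
Iyama~\cite{Iyama07a}, a functorially finite subcategory $\cM$ of $\modf \gL$
is \emph{$d$-cluster-tilting} if
\[
\cM = \{X : \Ext^i_\gL(\cM,X)=0 \text{ for } 0<i<d\}
    = \{X : \Ext^i_\gL(X,\cM)=0 \text{ for } 0<i<d\}.
\]
A module $M$ is $d$-cluster-tilting if $\add M$ is. For $d=1$ such a module
exists exactly when $\gL$ has finite representation type, so for blocks the
answer is given by the cyclic defect groups.

For $d \geq 2$, Erdmann and Holm~\cite{EH08} proved that all modules over a
self-injective algebra with a $d$-cluster-tilting module have complexity at
most one. For a block, this leaves the cyclic and the generalized quaternion
defect groups. The cyclic case was settled by Darp\"o and
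Kringeland~\cite{DK21}, building on~\cite{DI20}. In the quaternion case,
B\"ohmler and Marczinzik~\cite{BM22} found a $3$-cluster-tilting module for the
principal $2$-block of $\SL_2(5)$. Further examples among weighted surface
algebras were given by Erdmann~\cite{Erdmann21} and
Kringeland~\cite{Kringeland26}. To our knowledge, the question has remained
open for the generalized quaternion defect groups of order at least $16$, and
for the group algebra of the quaternion group of order $8$.

The next theorem completes the classification. As usual, $k(B)$ and $l(B)$
denote the numbers of ordinary irreducible characters and of simple modules of
a block $B$.

\begin{theorem} \label{t:blocks}
Let $K$ have characteristic $p>0$, let $G$ be a finite group and let $B$ be a
block of $KG$ with non-trivial defect group $P$. Let $d \geq 2$. Then $B$ has a
$d$-cluster-tilting module if and only if one of the following holds:
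\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:b:cyclic}
$p$ is odd, $|P|=p$, $l(B)=p-1$ and $d=2p-3$;
\item \label{it:b:seven}
$|P|=7$, $l(B) \in \{3,6\}$ and $d=2$;
\item \label{it:b:quat}
$P$ is quaternion of order $8$, $l(B)=3$ and $d=3$.
\end{enumerate}
\end{theorem}

For example, if $q$ is an odd prime power, then the principal $2$-block of
$\SL_2(q)$ has a cluster-tilting module if and only if $q \equiv \pm 3 \pmod 8$.

Iyama~\cite{Iyama08} asked whether a $d$-cluster-tilting subcategory with
$d \geq 2$ can have infinitely many indecomposable objects. The argument
of~\cite{EH08} assumes that there are only finitely many, so it does not exclude
such subcategories for blocks of larger complexity. We exclude them for
$d \geq 3$, and also for $d=2$ over uncountable fields.

\begin{theorem} \label{t:finite}
Let $B$ be a block of $KG$ and let $\cM$ be a $d$-cluster-tilting subcategory
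of $\modf B$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:f:three}
If $d \geq 3$, then $\cM$ has exactly $k(B)$ indecomposable objects up to
isomorphism.
\item \label{it:f:two}
If $d=2$ and $K$ is uncountable, then $\cM$ has finitely many indecomposable
objects up to isomorphism.
\end{enumerate}
In both cases $B$ is either simple or one of the blocks in
Theorem~\ref{t:blocks}.
\end{theorem}

We do not know whether part~\eqref{it:f:two} holds over countable fields.
Theorem~\ref{t:blocks} needs no assumption on the cardinality of $K$.

For Jacobian algebras we use the work of Ladkani~\cite{Ladkani14b}, who placed the
algebras of quaternion type in a large family of symmetric Jacobian algebras of
hyperpotentials. He observed that over any symmetric 2-CY-tilted algebra
$\Omega^4$ is the identity, and that $\Sigma^2$ fixes the objects of the ambient
$2$-Calabi--Yau category. We draw two consequences. The first property forces
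$d=3$, so that a cluster-tilting module has no self-extensions in degrees $1$
and $2$ and hence deforms along with the algebra. The second shows that every
deformation of the hyperpotential deforms the algebra flatly, so that there are
many deformations to choose from.

Our main tool is a restriction on the deformations of an algebra that has
a cluster-tilting module. Let $R$ be a complete discrete valuation ring with
residue field $K$ and field of fractions $F$. A \emph{deformation} of $\gL$ over
$R$ is an $R$-algebra $\wt{\gL}$, free of finite rank as an $R$-module, with
$\wt{\gL} \otimes_R K \simeq \gL$.

\begin{theorem} \label{t:deform}
Let $\wt{\gL}$ be a deformation of a finite-dimensional $K$-algebra $\gL$ over
$R$, and let $F'$ be a finite extension of $F$.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:d:trace}
Assume that $\gL$ has a $d$-cluster-tilting module with $d \geq 3$. Then
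$\tr(a \,|\, V) \in R$ for every $a \in \wt{\gL}$ and every finite-dimensional
$\wt{\gL} \otimes_R F'$-module $V$.
\item \label{it:d:count}
Assume that $\wt{\gL} \otimes_R F'$ is semisimple with $r$ simple modules. Then
every $d$-cluster-tilting subcategory of $\modf \gL$ with $d \geq 3$ has exactly
$r$ indecomposable objects up to isomorphism.
\end{enumerate}
\end{theorem}

For a block and its lift to the Witt vectors, part~\eqref{it:d:trace} says that
all irreducible characters are $p$-rational. This rules out the generalized
quaternion defect groups of order at least $16$. The assumption $d \geq 3$ cannot
be dropped: the blocks with $|P|=7$ and $l(B)=3$ have $2$-cluster-tilting modules,
and their exceptional characters are not $7$-rational.

Deforming hyperpotentials instead gives the following result, which covers the
group algebra of the quaternion group of order $8$. The terms are explained in
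Section~\ref{ssec:jacobian}.

\begin{theorem} \label{t:jacobian}
Let $\gL$ be the Jacobian algebra of a reduced hyperpotential on a quiver $Q$.
Assume that $\gL$ is finite-dimensional, symmetric and not semisimple, and that
it has a $d$-cluster-tilting module with $d \geq 2$. Then:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:j:three}
$d=3$;
\item \label{it:j:loops}
$Q$ has no loops;
\item \label{it:j:mult}
if the hyperpotential is that of a triangulation algebra, then all the
multiplicities are at most $2$.
\end{enumerate}
\end{theorem}

In particular, the triangulation algebras of surfaces with non-empty boundary
have no $d$-cluster-tilting modules for $d \geq 2$. We make no claim about the
converse of Theorem~\ref{t:jacobian}.

In Theorem~\ref{t:blocks}, the cyclic case and the existence of the module in
case~\eqref{it:b:quat} are taken from~\cite{DK21} and~\cite{BM22}. What is new is
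that there are no other quaternion cases. The lifting of modules with vanishing
$\Ext^2$, which underlies Theorem~\ref{t:deform}, goes back to
Green~\cite{Green59}; see also~\cite{ADS93}.

\section{Cluster tilting along deformations}

\subsection{Symmetric algebras whose modules have period dividing four}

We write $\ind \cM$ for a set of representatives of the indecomposable objects
of $\cM$, and $\hom(X,Y)$ for $\dim_K \Hom_\gL(X,Y)$. A $d$-cluster-tilting
subcategory $\cM$ contains the projective modules and has the following
properties~\cite{Iyama07a,Iyama07b}.
\begin{enumerate}
\renewcommand{\theenumi}{I\arabic{enumi}}
\item \label{it:I:res}
Every module $Z$ has a resolution
$0 \to M_{d-1} \to \dots \to M_0 \to Z \to 0$ with $M_j \in \cM$ which remains
exact under $\Hom_\gL(U,-)$ for all $U \in \cM$.
\item \label{it:I:tau}
The functor $\tau \Omega^{d-1}$ gives a bijection from the non-projective to the
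non-injective objects of $\ind \cM$. If $\gL$ is symmetric, this functor is
$\Omega^{d+1}$.
\item \label{it:I:gldim}
If $\cM = \add M$, then $\End_\gL(M)$ has global dimension at most $d+1$.
\end{enumerate}

\begin{lemma} \label{l:three}
Let $\gL$ be symmetric and not semisimple, and assume that $\Omega^4 X \simeq X$
for every indecomposable non-projective module $X$. If $\modf \gL$ has a
$d$-cluster-tilting subcategory $\cM$ with $d \geq 2$, then $d=3$.
\end{lemma}
\begin{proof}
If all objects of $\cM$ were projective, the definition would give
$\cM = \modf \gL$ and $\gL$ would be semisimple. So there is a non-projective
$X \in \ind \cM$. The space
\[
\Ext^3_\gL(X,X) \simeq \stHom(\Omega^4 X, \Omega X) \simeq \stHom(X,\Omega X)
\]
is dual to $\stHom(X,X)$, since $\gL$ is symmetric. It is therefore non-zero, and
$d \leq 3$. If $d=2$, then $\Omega^3 X \in \cM$ by~\eqref{it:I:tau}, whereas
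$\Ext^1_\gL(\Omega^3 X, X) \simeq \stHom(\Omega^4 X, X) \neq 0$.
\end{proof}

\subsection{Lattices and traces}

Fix a deformation $\wt{\gL}$ of $\gL$ over $R$ and a uniformizer $\pi$ of $R$. A
\emph{lattice} is a $\wt{\gL}$-module which is free of finite rank over $R$. A
\emph{lift} of a $\gL$-module $M$ is a lattice $\wt{M}$ with
$\wt{M}/\pi\wt{M} \simeq M$. Projective modules have lifts, and every lift of a
projective module is projective. We include a proof of the next standard lemma.

\begin{lemma} \label{l:lift}
Let $M$ and $N$ be $\gL$-modules.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item \label{it:l:exist}
If $\Ext^2_\gL(M,M)=0$, then $M$ has a lift.
\item \label{it:l:hom}
If $\Ext^1_\gL(M,N)=0$ and $\wt{M}$, $\wt{N}$ are lifts, then
$\Hom_{\wt{\gL}}(\wt{M},\wt{N})$ is a free $R$-module whose reduction modulo $\pi$
is $\Hom_\gL(M,N)$.
\end{enumerate}
\end{lemma}
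\begin{proof}
(a) Let $(P_\bullet,\partial)$ be a projective resolution of $M$. Lift its terms to
projective $\wt{\gL}$-modules and $\partial$ to a family of maps $\wt{\partial}$.
Suppose that $\wt{\partial}^2 = \pi^n h$ with $n \geq 1$. Then $h$ commutes with
$\wt{\partial}$, so its reduction is a chain map representing a class in
$\Ext^2_\gL(M,M)=0$. Hence $h \equiv \wt{\partial} s + s \wt{\partial} \pmod \pi$ for
some $s$, and the square of $\wt{\partial} - \pi^n s$ is divisible by $\pi^{n+1}$.

In the limit we obtain a complex of lattices which reduces to $P_\bullet$. By the
long exact homology sequence, multiplication by $\pi$ is surjective on its homology
in positive degrees and injective on its homology in degree zero. So the former
vanishes by Nakayama's lemma, and the latter is a lift of $M$.

(b) A projective resolution of $\wt{M}$ reduces to one of $M$, so
$\Ext^i_{\wt{\gL}}(\wt{M},N) \simeq \Ext^i_\gL(M,N)$. Apply
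$\Hom_{\wt{\gL}}(\wt{M},-)$ to $0 \to \wt{N} \xrightarrow{\pi} \wt{N} \to N \to 0$.
Multiplication by $\pi$ is surjective on $\Ext^1_{\wt{\gL}}(\wt{M},\wt{N})$, so this
module vanishes, and the claim follows.
\end{proof}

Let $F'$ be a finite extension of $F$ and let $R'$ be the integral closure of $R$
in $F'$. It is a complete discrete valuation ring, and its residue field is again
$K$ because $K$ is algebraically closed. Thus $\wt{\gL}' = \wt{\gL} \otimes_R R'$ is
a deformation of the same algebra $\gL$, and a lift $\wt{M}$ over $R$ gives a lift
$\wt{M}' = \wt{M} \otimes_R R'$ over $R'$.

\begin{prop} \label{p:generate}
Let $M = M_1 \oplus \dots \oplus M_n$ be a generator of $\modf \gL$ with the $M_i$
indecomposable. Assume that $\Ext^1_\gL(M,M) = \Ext^2_\gL(M,M) = 0$ and that
$E = \End_\gL(M)$ has finite global dimension. Choose lifts $\wt{M}_i$ over $R$.
Then for every finite extension $F'$ of $F$, the classes of the modules
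$\wt{M}_i \otimes_R F'$ generate the Grothendieck group of
$\modf (\wt{\gL} \otimes_R F')$.
\end{prop}
\begin{proof}
The lifts exist by Lemma~\ref{l:lift}\eqref{it:l:exist}. Put
$\wt{M}' = \bigoplus_i \wt{M}'_i$. It is a generator for $\wt{\gL}'$, since the
projective summands of $M$ lift to projective modules. By
Lemma~\ref{l:lift}\eqref{it:l:hom} over $R'$, the algebra
$\wt{E}' = \End_{\wt{\gL}'}(\wt{M}')$ is a deformation of $E$, and each $\wt{M}'_i$
has a local endomorphism ring. Hence every object of $\add \wt{M}'$ is a direct sum
of copies of the $\wt{M}'_i$.

Let $V$ be a finite-dimensional $\wt{\gL} \otimes_R F'$-module and choose a
$\wt{\gL}'$-lattice $L$ with $L \otimes_{R'} F' \simeq V$. Then
$N = \Hom_{\wt{\gL}'}(\wt{M}',L)$ is an $\wt{E}'$-lattice. Let $e$ be the global
dimension of $E$. An $e$-th syzygy of $N$ is a lattice whose reduction is an $e$-th
syzygy of the reduction of $N$. That reduction is projective, hence so is the
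syzygy. Therefore $N$ has a finite projective resolution.

This resolution is obtained by applying $\Hom_{\wt{\gL}'}(\wt{M}',-)$ to a complex
\[
0 \to X_e \to \dots \to X_0 \to L \to 0, \qquad X_j \in \add \wt{M}' ,
\]
which is exact because $\wt{M}'$ is a generator. Tensoring with $F'$ expresses the
class of $V$ as an integral combination of the classes of the
$\wt{M}_i \otimes_R F'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deform}]
(a) By~\eqref{it:I:gldim}, Proposition~\ref{p:generate} applies to a
$d$-cluster-tilting module with $d \geq 3$. Traces are additive on exact sequences.
So $\tr(a \,|\, V)$ is an integral combination of the traces of $a$ on the
$R$-lattices $\wt{M}_i$, and these lie in $R$.

(b) Let $V_1,\dots,V_r$ be the simple $\wt{\gL} \otimes_R F'$-modules. Choose a lift
$\wt{U}$ of each $U \in \cM$, and let $\mu_j(U)$ be the multiplicity of $V_j$ in
$\wt{U} \otimes_R F'$. By Lemma~\ref{l:lift}\eqref{it:l:hom} and semisimplicity,
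\[
\hom(U,M) = \sum_{j=1}^r \mu_j(U) \, \mu_j(M) \dim_{F'} \End(V_j)
\qquad (U,M \in \cM).
\]
Thus the functions $\hom(-,M)$ on $\ind \cM$, for $M \in \cM$, span a rational
vector space $H$ of dimension at most $r$.

We claim that $H$ contains the characteristic function of each $X \in \ind \cM$.
Take a right almost split map $Y \to X$ in $\modf \gL$ (the inclusion of the radical
if $X$ is projective) and a right $\cM$-approximation $M \to Y$. Let $Z$ be the
kernel of the composite $M \to X$. For $U \in \ind \cM$, a map $U \to X$ factors
through $M$ if and only if it is not an isomorphism. Hence
\[
\hom(U,X) - \hom(U,M) + \hom(U,Z) =
\begin{cases} 1 & \text{if $U = X$,} \\ 0 & \text{otherwise.} \end{cases}
\]
The function $\hom(-,Z)$ lies in $H$ by~\eqref{it:I:res}, and the claim follows.

Consequently $\ind \cM$ has at most $r$ elements. In particular $\cM$ has an additive
generator, and Proposition~\ref{p:generate} shows that $\ind \cM$ has at least $r$
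elements.
\end{proof}

\subsection{Jacobian algebras and triangulation algebras}
\label{ssec:jacobian}

Let $Q$ be a finite quiver and $\wh{KQ}$ its completed path algebra, with paths
composed from left to right.

\begin{defn}[\cite{Ladkani14a}]
A \emph{hyperpotential} on $Q$ is a family $(\rho_\alpha)_{\alpha \in Q_1}$, where
$\rho_\alpha \in e_j \wh{KQ} e_i$ for $\alpha \colon i \to j$, such that
$\sum_\alpha [\alpha,\rho_\alpha]=0$. It is \emph{reduced} if only paths of length at
least two occur in the $\rho_\alpha$. Its \emph{Jacobian algebra} is the quotient of
$\wh{KQ}$ by the closed ideal that the $\rho_\alpha$ generate.
\end{defn}

The completed Ginzburg dg-algebra $\Gamma$ of a hyperpotential is obtained from
$\wh{KQ}$ by adding a reverse arrow $\alpha^*$ of degree $-1$ for each arrow $\alpha$
and a loop $z_i$ of degree $-2$ at each vertex $i$, with
\[
d\alpha^* = \rho_\alpha, \qquad
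dz_i = e_i \Bigl( \sum_\alpha [\alpha,\alpha^*] \Bigr) e_i .
\]
The Jacobian algebra is $\gL = H^0(\Gamma)$. If it is finite-dimensional, then the
cluster category $\cC$ of $\Gamma$ is $2$-Calabi--Yau and the image $T$ of $\Gamma$ is
a cluster-tilting object with $\End_\cC(T) \simeq \gL$. Moreover,
\begin{equation} \label{e:Hminus}
H^{-1}(\Gamma) \simeq \Hom_\cC(\Sigma T,T),
\end{equation}
since $\Gamma$ and $\Sigma\Gamma$ lie in the fundamental domain, on which the projection
to $\cC$ is fully faithful. See~\cite[\S2]{Amiot09}, \cite[Appendix]{KY11} for the
completed setting and~\cite[\S1.1]{Ladkani14a} for hyperpotentials. If in addition $\gL$
is symmetric, then by~\cite[Proposition~1.4]{Ladkani14b}
\begin{equation} \label{e:periodic}
\Sigma^2 T \simeq T \quad \text{and} \quad
\Omega^4 X \simeq X \text{ for all indecomposable non-projective $\gL$-modules $X$.}
\end{equation}

For the rest of this subsection $R=K[[t]]$. By a \emph{deformation of the
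hyperpotential} we mean a family $\wt{\rho}_\alpha \in e_j \wh{KQ}[[t]] e_i$ with
$\wt{\rho}_\alpha \equiv \rho_\alpha \pmod t$ and
$\sum_\alpha [\alpha,\wt{\rho}_\alpha]=0$. Paths of length zero and one may occur in it.

\begin{prop} \label{p:flat}
Assume that $\gL$ is finite-dimensional and symmetric, and let $(\wt{\rho}_\alpha)$ be a
deformation of its hyperpotential. Then there is a deformation $\wt{\gL}$ of $\gL$ over
$R$, which is a quotient of $\wh{KQ}[[t]]$, with the following property.

Let $L$ be a representation of $Q$ by free modules of finite rank over
$R' = K[[t^{1/n}]]$, for some $n \geq 1$. If the action of paths on $L$ tends to zero as
their length grows, and all the $\wt{\rho}_\alpha$ act as zero, then $L$ is a
$\wt{\gL} \otimes_R R'$-module.
\end{prop}
\begin{proof}
Equip $\Gamma[[t]]$ with the continuous $R$-linear derivation $\wt{d}$ given by the same
formulas as $d$, with $\wt{\rho}_\alpha$ in place of $\rho_\alpha$. The identity
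$\sum_\alpha [\alpha,\wt{\rho}_\alpha]=0$ gives $\wt{d}^2=0$. Put
$\wt{\gL} = H^0(\Gamma[[t]],\wt{d})$. Multiplication by $t$ yields an exact sequence
\[
H^{-1}(\Gamma) \to \wt{\gL} \xrightarrow{\;t\;} \wt{\gL} \to \gL \to 0 .
\]
By~\eqref{e:Hminus} and~\eqref{e:periodic},
$H^{-1}(\Gamma) \simeq \Hom_\cC(T,\Sigma T) = 0$. So $\wt{\gL}$ is torsion-free over $R$
and reduces to $\gL$.

Choose a finite-dimensional subspace $S \subseteq \wh{KQ}$ which maps onto $\gL$. Working
one power of $t$ at a time, we can write any element of $\wh{KQ}[[t]]$ as
$\sum_{j \geq 0} t^j (s_j + \wt{d} y_j)$ with $s_j \in S$ and $y_j \in \Gamma^{-1}$. Thus
$S$ generates $\wt{\gL}$ over $R$, and $\wt{\gL}$ is free of finite rank.

Finally, the action on $L$ extends continuously to $\wh{KQ}[[t]]$. It annihilates the
image of $\wt{d}$, which consists of convergent sums of two-sided multiples of the
$\wt{\rho}_\alpha$.
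\end{proof}

We recall the algebras introduced in~\cite{Ladkani14b}. In a \emph{triangulation quiver}
$(Q,f)$, each vertex is the source of two arrows and the target of two arrows, and $f$ is
a permutation of $Q_1$ with $f^3=1$ such that $\alpha f(\alpha)$ is a path for every
$\alpha$. Let $g(\alpha)$ be the arrow other than $f(\alpha)$ that can follow $\alpha$.
Write $n_\alpha$ for the size of the $g$-orbit of $\alpha$, let
\[
\omega_\alpha = \alpha \, g(\alpha) \cdots g^{n_\alpha-1}(\alpha),
\]
and let $\omega'_\alpha$ be this path with its last arrow removed. Choose
\emph{multiplicities} $m_\alpha \geq 1$ and scalars $c_\alpha \in K^\times$ that are
constant on $g$-orbits and satisfy $m_\alpha n_\alpha \geq 3$. The \emph{triangulation
algebra} is the Jacobian algebra of the reduced hyperpotential
\begin{equation} \label{e:triang}
\rho_\alpha = f(\alpha) f^2(\alpha)
 - c_\alpha \, \omega_{g(\alpha)}^{m_\alpha-1} \omega'_{g(\alpha)} .
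\end{equation}
It is finite-dimensional and symmetric, except for special values of the scalars in two
cases~\cite[Theorem~1.1 and Proposition~1.2]{Ladkani14b}.

\begin{proof}[Proof of Theorem~\ref{t:jacobian}]
Part~\eqref{it:j:three} follows from~\eqref{e:periodic} and Lemma~\ref{l:three}. In each
of the other parts we assume that the conclusion fails. We then construct a deformation
of the hyperpotential and a representation $L$ as in Proposition~\ref{p:flat} on which
some path has trace outside $R$. This contradicts
Theorem~\ref{t:deform}\eqref{it:d:trace}.

(b) Suppose that $\alpha$ is a loop at a vertex $i$, and put $\lambda = t^{1/2}$. Let $L$
be the representation of rank one at $i$ in which $\alpha$ acts as $\lambda$ and all other
arrows act as zero. The element $\rho_\beta$ acts on $L$ as zero unless $\beta$ is a loop
at $i$. For such a loop it acts as an element of $\lambda^2 K[[\lambda]]$, which we write
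as $a_\beta + b_\beta \lambda$ with $a_\beta, b_\beta \in tR$. Define
\begin{align*}
\wt{\rho}_\beta &= \rho_\beta - a_\beta e_i - b_\beta \alpha
 && \text{for the loops $\beta \neq \alpha$ at $i$,} \\
\wt{\rho}_\alpha &= \rho_\alpha - a_\alpha e_i - b_\alpha \alpha
 - \sum_{\beta \neq \alpha} b_\beta \beta ,
\end{align*}
where the sum is over the same loops, and leave the remaining $\rho_\beta$ unchanged. Since
$[\beta,e_i]=0$ and $[\beta,\alpha]+[\alpha,\beta]=0$, this is a deformation of the
hyperpotential. All the $\wt{\rho}_\beta$ act as zero on $L$, and
$\tr(\alpha \,|\, L) = \lambda \notin R$.

(c) Suppose that a $g$-orbit $\cO$ has multiplicity $m \geq 3$, and put
$\lambda = t^{1/(m-1)}$. For $\alpha \in \cO$ define
\[
\wt{\rho}_\alpha = f(\alpha) f^2(\alpha)
 - c_\alpha \bigl( \omega_{g(\alpha)}^{m-1} - t \bigr) \omega'_{g(\alpha)} ,
\]
and leave the remaining $\rho_\alpha$ unchanged. This is a deformation
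of~\eqref{e:triang}, because
$[\alpha,\omega'_{g(\alpha)}] = \omega_\alpha - \omega_{g(\alpha)}$ sums to zero over $\cO$.

Fix $\beta_0 \in \cO$. Let $L$ have a basis $(v_\beta)_{\beta \in \cO}$, with $v_\beta$
placed at the source of $\beta$, and let the arrows act by
\[
v_{\beta_0} \beta_0 = \lambda v_{g(\beta_0)}, \qquad
v_\beta \beta = v_{g(\beta)} \ \ (\beta \neq \beta_0), \qquad
v_\beta \gamma = 0 \ \ (\gamma \neq \beta).
\]
The action of long paths tends to zero. Every path $\gamma f(\gamma)$ acts as zero, since
$f(\gamma) \neq g(\gamma)$, and so does every arrow outside $\cO$. Hence
$\wt{\rho}_\alpha$ acts as zero for $\alpha \notin \cO$.

For $\beta \in \cO$, the cycle $\omega_\beta$ multiplies $v_\beta$ by $\lambda$, and both
$\omega_\beta$ and $\omega'_\beta$ annihilate the other basis vectors. (If $|\cO|=1$ there
are no others.) As $\lambda^{m-1}=t$, the elements $\wt{\rho}_\alpha$ with $\alpha \in \cO$
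also act as zero. Finally, $\tr(\omega_{\beta_0} \,|\, L) = \lambda \notin R$.
\end{proof}

\subsection{Blocks}

From now on $K$ has characteristic $p$ and $B$ is a block of $KG$ with defect group $P$.
Let $W$ be the ring of Witt vectors of $K$, let $F$ be its field of fractions and let $F'$
be obtained from $F$ by adjoining the $|G|$-th roots of unity. The roots of unity of order
prime to $p$ already lie in $W$, and the Galois group of $F'/F$ acts on the $p$-power roots
of unity in $F'$ as their full automorphism group.

The block $\wt{B}$ of $WG$ that lifts $B$ is a deformation of $B$ over $W$, and
$\wt{B} \otimes_W F'$ is split semisimple with $k(B)$ simple modules. So
Theorem~\ref{t:deform}\eqref{it:d:trace} gives the following.

\begin{cor} \label{c:rational}
If $B$ has a $d$-cluster-tilting module with $d \geq 3$, then every irreducible character
of $B$ takes its values in $W$, that is, it is $p$-rational.
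\end{cor}

The next lemma is contained in Olsson's description of the characters of these
blocks~\cite{Olsson75}. We give a short proof, and refer to~\cite{Linckelmann18} for the
block theory that it uses.

\begin{lemma} \label{l:irrational}
If $P$ is generalized quaternion of order at least $16$, then some irreducible character of
$B$ is not $2$-rational.
\end{lemma}
\begin{proof}
Fix a maximal $B$-Brauer pair $(P,b_P)$, with fusion system $\cF$. Let $u$ generate the
cyclic subgroup of index two in $P$, so that $u$ has order at least $8$. Let $b$ be the
block of $C_G(u)$ with $(\langle u \rangle,b) \leq (P,b_P)$.

Suppose that all irreducible characters $\chi$ of $B$ are $2$-rational. Applying the Galois
automorphism which cubes the $2$-power roots of unity gives $\chi(u^3 s) = \chi(us)$ for all
$s \in C_G(u)$ of odd order. Hence the subsections $(u,b)$ and $(u^3,b)$ have the same
columns of generalized decomposition numbers. These columns are non-zero, and columns
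belonging to non-conjugate subsections are orthogonal. So the two subsections are conjugate
in $G$, which means that $u \mapsto u^3$ lies in $\Aut_\cF(\langle u \rangle)$.

Since $\langle u \rangle$ is normal in $P$, the group
$\Aut_P(\langle u \rangle) = \{u \mapsto u^{\pm 1}\}$ is a Sylow $2$-subgroup of
$\Aut_\cF(\langle u \rangle)$. The latter is a $2$-group, so the two groups coincide. Thus
$u^3 = u^{\pm 1}$, which is impossible.
\end{proof}

\begin{lemma} \label{l:Q8}
If $p=2$ and $G$ is the quaternion group of order $8$, then $KG$ has no $3$-cluster-tilting
module.
\end{lemma}
\begin{proof}
The algebra $KG$ is the triangulation algebra of a monogon with multiplicity $2$, with two
loops $x,y$ and relations $x^2=yxy$, $y^2=xyx$; see~\cite{Dade72}
and~\cite[\S2.2]{Ladkani14b}. So the lemma is a case of
Theorem~\ref{t:jacobian}\eqref{it:j:loops}.

One can also write down a suitable deformation directly, without this presentation. Let
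$\varphi \colon G \to \{0,1\}$ be the characteristic function of the complement of a
subgroup of index two. Over $R=K[[t]]$, consider the twisted group algebra with basis
$(u_g)_{g \in G}$ and multiplication
\[
u_g u_h = (1+t)^{\varphi(g)\varphi(h)} u_{gh}.
\]
It is a deformation of $KG$. It has the one-dimensional representation
$u_g \mapsto s^{\varphi(g)}$, where $s^2=1+t$. In characteristic two $s \notin R$, so
Theorem~\ref{t:deform}\eqref{it:d:trace} applies.
\end{proof}

We shall use two more facts. First, $B$ has a module whose complexity is the $p$-rank of
$P$, for instance an indecomposable trivial source module with vertex $P$. Second, for
self-injective algebras the existence of a $d$-cluster-tilting module depends only on the
stable module category as a triangulated category. It is therefore invariant under derived
equivalence~\cite{Rickard89}.

\begin{proof}[Proof of Theorem~\ref{t:blocks}]
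If $B$ has a $d$-cluster-tilting module, then all $B$-modules have complexity at most
one~\cite{EH08}. So $P$ has $p$-rank one, and it suffices to consider cyclic and
generalized quaternion defect groups.

Let $P$ be cyclic and put $e=l(B)$. Then $e$ divides $p-1$, and $B$ is derived equivalent to
the symmetric Nakayama algebra with $e$ simple modules and Loewy length $|P|=ae+1$, for some
$a \geq 1$~\cite{Rickard89}. By~\cite{DK21}, which solves the numerical conditions
of~\cite[Theorem~5.1]{DI20}, this algebra has a $d$-cluster-tilting module with $d \geq 2$
if and only if $(a,e,d)$ is one of
\[
(1,e,2e-1) \text{ with } e \geq 2, \qquad (1,3,2), \qquad (1,6,2), \qquad (2,3,2).
\]
In the first family $|P|=e+1 \leq p$, which gives case~\eqref{it:b:cyclic}. The triple
$(1,3,2)$ would require $|P|=4$ and $e=3$, contrary to $e \mid p-1$. The last two triples
give case~\eqref{it:b:seven}.

Now let $P$ be generalized quaternion, and assume that $B$ has a $d$-cluster-tilting module.
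The block $B$ is an algebra of quaternion type~\cite{Erdmann90}, so $\Omega^4$ fixes its
indecomposable non-projective modules, and $d=3$ by Lemma~\ref{l:three}.
Corollary~\ref{c:rational} and Lemma~\ref{l:irrational} then give $|P|=8$. For this defect
group, either $B$ is nilpotent or $l(B)=3$; see~\cite{Olsson75,Linckelmann18}. A nilpotent
block is Morita equivalent to $KP$~\cite{Puig88}, and this is excluded by
Lemma~\ref{l:Q8}. So we are in case~\eqref{it:b:quat}.

Conversely, all blocks with quaternion defect group of order $8$ and three simple modules are
derived equivalent~\cite{Holm97}. One of them is the principal $2$-block of $\SL_2(5)$, which
has a $3$-cluster-tilting module by~\cite{BM22}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:finite}]
Part~\eqref{it:f:three} is Theorem~\ref{t:deform}\eqref{it:d:count} applied to $\wt{B}$.

For part~\eqref{it:f:two} we use support varieties~\cite[Chapter~5]{Benson91}, regarded as
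closed subsets $V(X)$ of $\operatorname{Proj} H^*(G,K)$. Suppose that $P$ has $p$-rank at
least two. Then there is a $B$-module $Y$ such that $V(Y)$ has positive dimension, and hence
uncountably many closed points.

Let $x$ be one of them. Choose homogeneous classes $\zeta_1,\dots,\zeta_n$ of positive degree
whose only common zero is $x$. Let $X$ be the projective-free part of
$Y \otimes L_{\zeta_1} \otimes \dots \otimes L_{\zeta_n}$, where the $L_{\zeta_j}$ are the
Carlson modules. Then $V(X)=\{x\}$. Moreover $X$ is a $B$-module, because in the stable
category it is built from syzygies of $Y$ by taking cones. Having complexity one, $X$ is
periodic, so $\Omega^{3j} X \simeq X$ for some $j \geq 1$.

Complete a minimal right $\cM$-approximation of $X$ in the stable category to a triangle
\[
M_1 \to M_0 \to X \to \Omega^{-1} M_1 .
\]
Then $\Ext^1_B(\cM,M_1)=0$, so $M_1 \in \cM$. By~\eqref{it:I:tau} the autoequivalence
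$\Omega^{3j}$ preserves $\cM$, and it fixes $X$. By the uniqueness of minimal approximations
it fixes $M_0$ and $M_1$ up to stable isomorphism. Hence $V(M_0)$ and $V(M_1)$ are finite,
and one of them contains $x$.

Thus the closed points of $V(Y)$ are covered by finite sets of the form $V(M)$ with
$M \in \cM$. A module with $\Ext^1_B(M,M)=0$ has an open orbit in its module variety, by
Voigt's lemma, so there are only countably many such modules up to isomorphism. This is a
contradiction.

Therefore $P$ has $p$-rank at most one. It is not generalized quaternion, by
Lemma~\ref{l:three}. So $P$ is cyclic and $B$ has finite representation type, which proves
part~\eqref{it:f:two}.

In both parts $\cM$ has an additive generator, and the last assertion follows from
Theorem~\ref{t:blocks}.
\end{proof}

\end{document}
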